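\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\tX}{\widetilde X}
\newcommand{\cX}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\be}{\mathbf e}
\newcommand{\bE}{\mathbf E}
\newcommand{\bI}{\mathbf I}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\cmo}{\mathrm{CMO}}

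\begin{document}

\title[Maximal functions and product Hardy spaces]{Product Hardy
spaces on spaces of homogeneous type via maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B30; Secondary 42B25, 42C40, 43A85}
\keywords{Spaces of homogeneous type, product Hardy space, maximal
function, wavelet, spline, Muckenhoupt weight, duality}

\begin{abstract}
Han, Li and Ward defined Hardy spaces on products of spaces of
homogeneous type by means of a wavelet square function. We prove that
these spaces are characterized by the radial, the non-tangential and
the grand maximal function. The result holds for any number of factors,
for general approximations to the identity, with product Muckenhoupt
weights, and for every exponent above a critical index that cannot be
lowered in general. No group structure, differential operator, heat
kernel or reverse doubling condition is assumed. The main tool is a
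weighted energy inequality for averages against refinable splines,
which take the place of multiharmonic functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study Hardy spaces on $\tX=X_1\times\dots\times X_n$, where each
$(X_i,d_i,\mu_i)$ is a space of homogeneous type in the sense of Coifman
and Weiss, of infinite measure and upper dimension $\omega_i$. Han, Li
and Ward \cite{HLW} defined $H^p(\tX)$ through the square function $Sf$
of the coefficients of $f$ in the wavelet basis of Auscher and
Hyt\"onen \cite{AH}. They proved that $\|Sf\|_p\sim\|f\|_p$ for
$1<p<\infty$. For $\max_i\omega_i/(\omega_i+\eta_i)<p\le1$, where
$\eta_i$ is the H\"older exponent of the wavelets, they identified the
dual of $H^p$ with a Carleson measure space $\cmo^p$.

We extend the first of these theorems to the whole range of $p$, in the
form
\begin{equation}\label{eq:intro}
 \|Sf\|_{L^p(w)}\sim\|M^+f\|_{L^p(w)}\sim\|Nf\|_{L^p(w)}
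 \sim\|f^*\|_{L^p(w)}.
\end{equation}
Here $M^+f$ and $Nf$ are the radial and non-tangential maximal
functions of a product approximation to the identity, and $f^*$ is the
grand maximal function. Let $\nu_i>0$ be any exponents for which
$d_i^{\nu_i}$ is comparable to a metric, and put
$p_*:=\max_i\omega_i/(\omega_i+\nu_i)$. We obtain \eqref{eq:intro} for
all $p\in(p_*,\infty)$ and all product weights $w\in A_q$ with
$1<q<p/p_*$, provided that the wavelets, kernels and test functions
have regularity close enough to $\nu_i$. Such wavelets exist by the
work of Hyt\"onen and Tapiola \cite{HT}. The exponents $\eta_i$ of
\cite{HLW} are admissible values of $\nu_i$, so the wavelets and the
range of that paper are included. The precise statement is
Theorem~\ref{thm:main}. It follows that $\cmo^p$ is the dual of the
Hardy space defined by maximal functions (Theorem~\ref{thm:dual}).

Let us describe the earlier work. On $\R^m$ the equivalence of maximal
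and square functions is due to Fefferman and Stein \cite{FS}. The
Euclidean product case goes back to Gundy and Stein \cite{GS} and
Merryfield \cite{M}. For regular martingales it was proved by Brossard
\cite{B} with two parameters, and Rey \cite{R} recently carried
Merryfield's method over to multiparameter martingales. On a single
space of homogeneous type, Uchiyama \cite{U} obtained a radial maximal
characterization for Ahlfors regular measures, and He, Han, Li, Liu,
Yang and Yuan \cite{HHL} treated all doubling measures.

The product spaces of \cite{HLW} are known to have atomic
decompositions, by Han, Li, Pereyra and Ward \cite{HLPW} and by He,
Yang and Zheng \cite{HYZ}. Maximal characterizations have required more
structure. Cowling, Fan, Li and Yan \cite{CFLY} proved one for $H^1$ on
a product of two stratified groups, and Li \cite{L} on the Shilov
boundaries studied by Nagel and Stein. Li, Li, Song and Yan \cite{LLSY}
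bounded the area function by the maximal function for Schr\"odinger
operators on two stratified groups. Each of these settings carries a
sub-Laplacian. The obstacle in general is the bound for $Sf$. With one
parameter it comes from a Whitney decomposition of $\{f^*>\lambda\}$,
which is not available for rectangles, and on a general space there is
no differential equation to use instead. To our knowledge
\eqref{eq:intro} is new for general factors already when $n=2$, $p=1$
and $w=1$.

The proof has four steps.

\textbf{1. Build a frame from splines.} We construct H\"older
partitions of unity with nonnegative refinement coefficients, like
those of \cite{AH,HT}, by a short subdivision argument. Differences of
normalized splines at consecutive levels give a reproducing formula
whose building blocks have bounded support.

\textbf{2. Pass from the radial to the grand maximal function.} An
iteration in the spirit of \cite{U} gives a pointwise inequality which
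can be applied one variable at a time.

\textbf{3. Prove an energy inequality.} The averages of a distribution
against the splines satisfy an exact mean value property on a graph.
This allows a discrete form of Merryfield's argument, closely related
to the martingale one in \cite{R}. We obtain an $L^2$ estimate with an
arbitrary weight (Theorem~\ref{thm:energy}), and from it the bound for
the square function of the frame.

\textbf{4. Prove the converse and return to wavelets.} The bounded
supports reduce the converse to estimates for local operators. No
covering lemma of Journ\'e type is needed, and the argument is the same
for every $n$.

Section~\ref{sec:prelim} contains the notation and the results we
quote. Step 1 is carried out in Section~\ref{sec:test}, and the three
main estimates are proved in Section~\ref{sec:est}. In
Section~\ref{sec:Hp} we deduce the characterization and the duality.

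\section{Preliminaries}\label{sec:prelim}

Scalars are real. The letter $\cH$ denotes a separable Hilbert space,
with norm $|\cdot|$. We write $a\lesssim b$ if $a\le Cb$, where $C$
depends only on the fixed data. Weights enter such constants only
through $q$ and a bound for their $A_q$ constant.

\subsection{Metrics and wavelets}
On each factor $(X,d,\mu)$ the measure is Borel, $\mu(X)=\infty$, and
$V(x,t):=\mu(B(x,t))$ satisfies
\[
 0<V(x,\lambda t)\le C\lambda^\omega V(x,t)<\infty\qquad(\lambda\ge1).
\]
Some power $d^\nu$ is comparable to a metric \cite{MS}. One may take
for $\nu$ the exponent $\eta$ of the splines and wavelets of \cite{AH}.
Indeed, the supremum of $|h(x)-h(y)|$ over all $h$ with
$\eta$-H\"older seminorm at most one is a metric bounded by
$d(x,y)^\eta$. Testing with a spline at a scale slightly below $d(x,y)$
gives the reverse bound.

Passing to a metric comparable to $d^\nu$ divides $\omega$ and all
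H\"older exponents by $\nu$, and so preserves ratios such as
$\omega/(\omega+\eta)$. \emph{From now on each $d_i$ is a metric.}

\begin{theorem}[{\cite[Theorem 7.1]{AH}, \cite[Section 6]{HT}}]
\label{thm:wav}
For each $\eta\in(0,1)$ there are $\delta\in(0,1)$, constants
$a,b,C>0$, and an orthonormal basis $\{\psi_\alpha\}$ of $L^2(X)$ with
the following properties. Each $\psi_\alpha$ has integral zero, a level
$k\in\Z$ and a center $x_\alpha$. The centers at level $k$ are
$\delta^{k+1}$-separated, and for $d(x,y)\le\delta^k$,
\[
 |\psi_\alpha(x)|\le D_\alpha(x),\qquad
 |\psi_\alpha(x)-\psi_\alpha(y)|\le(d(x,y)/\delta^k)^\eta D_\alpha(x),
\]
where $D_\alpha(x):=CV(x_\alpha,\delta^k)^{-1/2}
\exp(-b(d(x,x_\alpha)/\delta^k)^a)$.
\end{theorem}

\subsection{Weights and sequence spaces}
On $\tX$ we write $\mu$ for the product measure. A \emph{rectangle} is
a product $R$ of open balls, and $\lambda R$ is the product of their
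dilates. Let $M_i$ be the uncentered Hardy--Littlewood operator in the
$i$th variable, and set
\[
 M_{i,r}g:=(M_i|g|^r)^{1/r},\qquad \cM:=M_1\cdots M_n,\qquad
 \cM_r:=M_{1,r}\cdots M_{n,r}.
\]
On a single factor we write $M$ and $M_r$.

For $1<q<\infty$, the class $A_q$ consists of the positive locally
integrable $w$ which are Muckenhoupt $A_q$ weights in each variable,
uniformly for almost all values of the others. Put
$A_\infty:=\bigcup_qA_q$. If $w\in A_q$, then $w^{1-q'}\in A_{q'}$, and
for $1<u<\infty$ we have the Fefferman--Stein inequality
\begin{equation}\label{eq:FS}
 \Big\|\Big(\sum_k(M_ig_k)^u\Big)^{1/u}\Big\|_{L^q(w)}
 \lesssim\Big\|\Big(\sum_k|g_k|^u\Big)^{1/u}\Big\|_{L^q(w)}.
\end{equation}
This is the weighted maximal theorem \cite{C}, combined with
extrapolation \cite{CMP} and Fubini's theorem. Applying $\cM$ to
indicator functions gives
\begin{gather}
 (\mu(Z)/\mu(R))^q\,w(R)\lesssim w(Z)\qquad(Z\subset R),
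 \label{eq:Ainf}\\
 w\Big(\bigcup\{3R:\ \mu(R\cap\Omega)>\tfrac12\mu(R)\}\Big)
 \lesssim w(\Omega).\label{eq:enl}
\end{gather}
By \eqref{eq:Ainf}, fixing balls in all variables but the $i$th turns
$w$ into a doubling measure on the unbounded space $X_i$. Hence
$w(R)\to\infty$ if one side of $R$ exhausts its factor and the other
sides are fixed.

A countable family of balls $B_e=B(x_e,t_e)$, $e\in E$, is
\emph{admissible} if the balls with $t\le t_e<2t$ have bounded overlap,
uniformly in $t>0$. Given such a family on each factor, put
$\bE:=E_1\times\dots\times E_n$ and
$R_\be:=B_{e_1}\times\dots\times B_{e_n}$. For a scalar or $\cH$-valued
sequence $c=(c_\be)$ define
\[
 \cS c:=\Big(\sum_\be|c_\be|^2\frac{\chi_{R_\be}}{\mu(R_\be)}
 \Big)^{1/2},\qquad \|c\|_{s^p_w}:=\|\cS c\|_{L^p(w)}.
\]
The space $s^p_w(\bE)$ is complete. By dominated convergence, each of
its elements is the limit of its finite truncations, taken in any
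order.

\section{Test functions, distributions, and spline reproducing formula}
\label{sec:test}

\subsection{One-parameter test functions}
Fix $0<\beta<\eta<1$, and fix $r\in(0,1]$ with
\begin{equation}\label{eq:r}
 \epsilon_0:=\beta-\omega(1/r-1)>0,\qquad\text{that is,}\qquad
 r>\frac{\omega}{\omega+\beta}.
\end{equation}
For $\sigma>0$ let
\[
 \Phi^\sigma_{x,t}(y):=\frac1{V(x,t+d(x,y))}
 \Big(\frac t{t+d(x,y)}\Big)^\sigma .
\]
This changes by a bounded factor if $x$ and $y$ are exchanged, if
either is moved by $O(t)$, or if $t$ is doubled. Moreover
\begin{equation}\label{eq:Phi}
 \int\Phi^\sigma_{x,t}|g|\,d\mu\lesssim Mg(x),\qquad
 \int\Phi^\sigma_{y,t}\Phi^\sigma_{x,\tau}\,d\mu
 \lesssim\Phi^\sigma_{x,\tau}(y)\quad(t\le\tau).
\end{equation}
The first bound follows by summing over annuli. For the second, on the
ball $B(y,(\tau+d(x,y))/2)$ the second factor is
$\lesssim\Phi^\sigma_{x,\tau}(y)$, and off this ball the first factor
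is.

\begin{definition}[Test functions]
For $0<\rho\le\tau$, let $\|h\|_{\sigma;x,\tau;\rho}$ be the least $C$
such that, whenever $d(y,z)\le\rho$,
\[
 |h(y)|\le C\Phi^\sigma_{x,\tau}(y),\qquad
 |h(y)-h(z)|\le C(d(y,z)/\rho)^\sigma\Phi^\sigma_{x,\tau}(y).
\]
Put $\|h\|_{\sigma;x,\tau}:=\|h\|_{\sigma;x,\tau;\tau}$. For fixed
$\sigma$ these norms all define the same Banach space $G^\sigma$. The
space $\cG$ of \emph{test functions} is the closure of $G^\eta$ in
$G^\beta$.
\end{definition}

No cancellation is imposed. Multiplication by Lipschitz cutoffs shows
that the boundedly supported elements of $G^\eta$ are dense in $\cG$.
Using the size bound when $d(y,z)>\rho$, we get
\begin{equation}\label{eq:scale}
 \|h\|_{\beta;x,\tau}\lesssim(\tau/\rho)^\beta
 \|h\|_{\sigma;x,\tau;\rho}\qquad(\sigma\ge\beta).
\end{equation}
If $\|k_z\|_{\sigma;z,t}\le1$ for all $z$, and $t\le\tau$, then
\eqref{eq:Phi} gives
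\begin{equation}\label{eq:super}
 \Big\|\int h(z)k_z\,d\mu(z)\Big\|_{\sigma;x,\tau;t}
 \lesssim\sup_z\frac{|h(z)|}{\Phi^\sigma_{x,\tau}(z)}.
\end{equation}

The next two lemmas are standard; the second is the estimate of Frazier
and Jawerth \cite{FJ}.

\begin{lemma}\label{lem:osc}
If $0<\sigma<\eta$ and $t\le\rho\le\tau$, then
\[
 \int\Phi^\eta_{y,t}(z)|h(z)-h(y)|\,d\mu(z)\lesssim
 (t/\rho)^\sigma\Phi^\sigma_{x,\tau}(y)\|h\|_{\sigma;x,\tau;\rho}.
\]
\end{lemma}

\begin{proof}
Where $d(y,z)\le\rho$, use the H\"older bound and
$\Phi^\eta_{y,t}(z)(d(y,z)/\rho)^\sigma\le
(t/\rho)^\sigma\Phi^{\eta-\sigma}_{y,t}(z)$. Elsewhere use the size
bound and $\Phi^\eta_{y,t}(z)\lesssim(t/\rho)^\sigma
\Phi^\sigma_{y,\rho}(z)$. Then apply \eqref{eq:Phi}.
\end{proof}

\begin{lemma}\label{lem:FJ}
Let the balls $B_e=B(x_e,t_e)$ have bounded overlap and radii in
$[t,2t)$, and let $t\le\tau$. If $a_e\ge0$ and
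$a_e^r\mu(B_e)\le\int_{B_e}|g|^r\,d\mu$, then
\[
 \sum_e\mu(B_e)\Phi^\beta_{x,\tau}(x_e)\,a_e
 \lesssim(\tau/t)^{\omega(1/r-1)}M_rg(x).
\]
\end{lemma}

\begin{proof}
If $2^l\tau\le\tau+d(x,x_e)<2^{l+1}\tau$, then
$B_e\subset B(x,2^{l+2}\tau)$ and
$\mu(B_e)\gtrsim(t/2^l\tau)^\omega V(x,2^l\tau)$. Therefore
\[
 \big(\mu(B_e)\Phi^\beta_{x,\tau}(x_e)a_e\big)^r\lesssim
 2^{-lr\epsilon_0}\frac{(\tau/t)^{\omega(1-r)}}{V(x,2^l\tau)}
 \int_{B_e}|g|^r\,d\mu .
\]
Sum over these $e$ and then over $l\ge0$, and use $r\le1$.
\end{proof}

\begin{definition}[Molecules and approximations to the identity]
Functions $g_e$ indexed by an admissible family of balls form a
\emph{molecular system} if $\int g_e\,d\mu=0$ and
$\|g_e\|_{\eta;x_e,t_e}\lesssim\mu(B_e)^{1/2}$. Kernels $P_t$,
$t\in2^\Z$, form an \emph{approximation to the identity} if
\[
 \|P_t(x,\cdot)\|_{\eta;x,t}+\|P_t(\cdot,x)\|_{\eta;x,t}\lesssim1,
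 \qquad\int P_t(z,y)\,d\mu(z)=1.
\]
\end{definition}

The wavelets of Theorem~\ref{thm:wav} form a molecular system. For any
molecular system, Lemma~\ref{lem:osc} and the cancellation give
\begin{equation}\label{eq:ao}
 |\la g_e,h\ra|\lesssim\mu(B_e)^{1/2}(t_e/\tau)^\beta
 \Phi^\beta_{x,\tau}(x_e)\|h\|_{\beta;x,\tau}\qquad(t_e\le\tau).
\end{equation}
Suppose that $d(z,z')\le\epsilon t$ with $\epsilon\le1$. For
$d(y,y')\le t$, the increment of $P_t(z,\cdot)-P_t(z',\cdot)$ between
$y$ and $y'$ is
$\lesssim\min\{\epsilon,d(y,y')/t\}^\eta\Phi^\eta_{z,t}(y)$. Thus
\begin{equation}\label{eq:move}
 \|P_t(z,\cdot)-P_t(z',\cdot)\|_{\sigma;z,t}
 \lesssim\epsilon^{\eta-\sigma}\qquad(0<\sigma<\eta).
\end{equation}

\begin{lemma}\label{lem:approx}
Put $P_t'h(y):=\int h(z)P_t(z,y)\,d\mu(z)$. If $0<\sigma<\eta$ and
$t\le\rho\le\tau$, then
\[
 \|h-P_t'h\|_{\sigma;x,\tau;t}\lesssim(t/\rho)^\sigma
 \|h\|_{\sigma;x,\tau;\rho}.
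\]
If $h\in G^\eta$, then $P_t'h\to h$ in $G^\beta$ as $t\to0$.
\end{lemma}

\begin{proof}
Let $I:=h-P_t'h$. Then $I(y)=\int P_t(z,y)[h(y)-h(z)]\,d\mu(z)$ and
\[
 I(y)-I(y')=h(y)-h(y')
 -\int[P_t(z,y)-P_t(z,y')][h(z)-h(y)]\,d\mu(z).
\]
Lemma~\ref{lem:osc} applies to both integrals when $d(y,y')\le t$, and
gives the first assertion. For the second, take $\rho=\tau$ and
$\beta<\sigma<\eta$, and use \eqref{eq:scale}.
\end{proof}

\subsection{Splines and a frame with bounded supports}
Splines with the following properties, apart from the values of the
constants, were obtained in \cite{AH,HT} from random dyadic cubes. We
give a deterministic construction.

\begin{prop}[Refinable splines]\label{prop:spl}
Let $\delta\in(0,1/3)$ be small enough, and for $k\in\Z$ let $\cX^k$ be
a maximal $\delta^k$-separated set. For $a\in\cX^k$ put
$B_a:=B(a,3\delta^k)$. There are functions $s_a$ such that
\begin{enumerate}
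\item[(i)] $\chi_{B(a,\delta^k)}\lesssim s_a\le\chi_{B_a}$ and
$\sum_{a\in\cX^k}s_a=1$;
\item[(ii)] $|s_a(x)-s_a(y)|\lesssim(d(x,y)/\delta^k)^\eta$;
\item[(iii)] $s_a=\sum_{b\in\cX^{k+1}}\pi_{ab}s_b$, where
$\pi_{ab}\ge0$, $\sum_a\pi_{ab}=1$, and $\pi_{ab}=0$ if
$d(a,b)\ge2\delta^k$.
\end{enumerate}
\end{prop}

Here and below, points at different levels count as different indices.

\begin{proof}
Divide the functions $(2-\delta^{-k}d(\cdot,a))_+$, $a\in\cX^k$, by
their sum. This gives a partition of unity $\{\ell_a\}$ subordinate to
the balls $B(a,2\delta^k)$. For a constant $L$ independent of $\delta$,
\[
 \ell_a\ge1/L\ \text{ on }B(a,\delta^k),\qquad
 \sum_{a\in\cX^k}|\ell_a(x)-\ell_a(y)|\le L\delta^{-k}d(x,y).
\]
The operator $T_kh:=\sum_{a\in\cX^k}h(a)\ell_a$ satisfies
\[
 \|T_kh-h\|_\infty\le2\delta^k\Lip h,\qquad
 \Lip T_kh\le\Lambda\Lip h,\qquad\Lambda:=\max\{3L,5\}.
\]
To check the Lipschitz bound for $d(x,y)>\delta^k$, use the first
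bound. For $d(x,y)\le\delta^k$, write the increment of $T_kh$ as
$\sum_a[h(a)-h(x)][\ell_a(x)-\ell_a(y)]$.

Take $\delta$ so small that $\Lambda\le\delta^{\eta-1}$, and put
$s_a^{(m)}:=T_{k+m}\cdots T_{k+1}\ell_a$, with $s_a^{(0)}:=\ell_a$.
Then
\[
 \Lip s_a^{(m)}\le L\delta^{-k-m}\delta^{m\eta},\qquad
 \|s_a^{(m+1)}-s_a^{(m)}\|_\infty\le2L\delta^{1+m\eta}.
\]
So $s_a^{(m)}$ converges uniformly to a function $s_a$. Comparing $s_a$
with $s_a^{(m)}$ when $d(x,y)\sim\delta^{k+m}$ gives (ii). The
functions $s_a^{(m)}$ are nonnegative, sum to one, and vanish outside
$B(a,2\delta^k/(1-\delta))$. Also
$\|s_a-\ell_a\|_\infty\le2L\delta/(1-\delta^\eta)\le1/(2L)$ for small
$\delta$. This proves (i). Finally
$s_a^{(m)}=\sum_b\ell_a(b)s_b^{(m-1)}$, which gives (iii) with
$\pi_{ab}:=\ell_a(b)$.
\end{proof}

Fix such a $\delta$, and put $m_a:=\int s_a\,d\mu\sim\mu(B_a)$ and
$\phi_a:=s_a/m_a$. Let $E^k$ be the set of \emph{edges}
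$e=(a,b)\in\cX^k\times\cX^{k+1}$ with $\pi_{ab}>0$, and let
$E:=\bigcup_kE^k$. With $m_{ab}:=\pi_{ab}m_b$ we have
\begin{equation}\label{eq:mean}
 \sum_am_{ab}=m_b,\qquad\sum_bm_{ab}=m_a,\qquad
 \sum_bm_{ab}\phi_b=m_a\phi_a .
\end{equation}
For $e=(a,b)$ define
\[
 \theta_e:=m_{ab}^{1/2}(\phi_b-\phi_a),\qquad B_e:=B_a,\qquad
 \phi_e^-:=\phi_a,\qquad\phi_e^+:=\phi_a+\phi_b .
\]
Since $\pi_{ab}s_b\le s_a$, these functions vanish outside $B_e$. The
balls $B_e$ are admissible, $\|\phi_e^\pm\|_{\eta;x_e,t_e}\lesssim1$,
and $\{\theta_e\}$ is a molecular system.

The symmetric kernels $\Pi_k(x,y):=\sum_{a\in\cX^k}m_a\phi_a(x)\phi_a(y)$
give an approximation to the identity, if we set $P_t:=\Pi_k$ for
$\delta^{k+1}<t\le\delta^k$. Expanding the products and using
\eqref{eq:mean}, we find
\begin{equation}\label{eq:tel}
 \sum_{e\in E^k}\theta_e(x)\theta_e(y)=\Pi_{k+1}(x,y)-\Pi_k(x,y).
\end{equation}
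(This is analogous to the unitary extension principle of Ron and Shen
\cite{RS}.) Jensen's inequality, and then telescoping, give the Bessel
inequalities
\begin{equation}\label{eq:bessel}
 \sum_{a\in\cX^k}\la g,m_a^{1/2}\phi_a\ra^2\le\|g\|_2^2,\qquad
 \sum_{e\in E}\la g,\theta_e\ra^2\le\|g\|_2^2.
\end{equation}

\subsection{Product distributions and the reproducing formula}
We make the above choices on each factor, with exponents
$\beta_i<\eta_i$ and a common $r$ satisfying \eqref{eq:r} for every
$i$. We write $\theta_\be:=\theta_{e_1}\otimes\dots\otimes\theta_{e_n}$,
and similarly for other tensor products.

\begin{definition}[Distributions and maximal functions]
A \emph{distribution} is a bounded $n$-linear form $f$ on
$\cG_1\times\dots\times\cG_n$, written
$\la f,\varphi_1\otimes\dots\otimes\varphi_n\ra$. Its \emph{grand
maximal function} is
\[
 f^*(x):=\sup|\la f,\varphi_1\otimes\dots\otimes\varphi_n\ra|,
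\]
taken over all $\varphi_i\in G_i^{\eta_i}$ such that
$\|\varphi_i\|_{\beta_i;z_i,\tau_i}\le1$ for some ball
$B(z_i,\tau_i)\ni x_i$. Given an approximation to the identity on each
factor, put
$P_{\mathbf t}f(y):=\la f,\bigotimes_iP^{(i)}_{t_i}(y_i,\cdot)\ra$. The
\emph{radial} and \emph{non-tangential maximal functions} are
\[
 M^+f(x):=\sup_{\mathbf t}|P_{\mathbf t}f(x)|,\qquad
 Nf(x):=\sup_{\mathbf t}\ \sup_{y:\,d_i(x_i,y_i)<t_i\ \forall i}
 |P_{\mathbf t}f(y)|.
\]
\end{definition}

By \eqref{eq:move}, $P_{\mathbf t}f$ is continuous. All three maximal
functions are lower semicontinuous, and $M^+f\le Nf\lesssim f^*$. Each
$f\in L^2(\tX)$ is a distribution, and $f^*\lesssim\cM f$ by
\eqref{eq:Phi}. We define $\cH$-valued distributions and their grand
maximal functions in the same way. We write
\[
 \cA f:=(\la f,\theta_\be\ra)_{\be\in\bE},\qquad
 \Sigma c:=\sum_\be c_\be\theta_\be .
\]
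Let $\bE_K$ be the set of $\be$ whose components all have levels in
$[-K,K)$.

\begin{theorem}[Spline reproducing formula]\label{thm:rep}
Suppose that $f^*\in L^p(w)$ for some $0<p<\infty$ and $w\in A_\infty$.
If $\varphi=\bigotimes_i\varphi_i$, where the
$\varphi_i\in G_i^{\eta_i}$ have bounded support, then
\[
 \la f,\varphi\ra=\lim_{K\to\infty}\sum_{\be\in\bE_K}
 \la f,\theta_\be\ra\la\theta_\be,\varphi\ra .
\]
\end{theorem}

\begin{proof}
The sum is finite, and by \eqref{eq:tel} it equals
$\la f,\bigotimes_i(\Pi_K-\Pi_{-K})\varphi_i\ra$. Expand this into
$2^n$ terms. By Lemma~\ref{lem:approx}, the term containing only
$\Pi_K$ tends to $\la f,\varphi\ra$. Fix points $o_i\in X_i$. For large
$K$, the norms $\|\Pi_K\varphi_i\|_{\beta_i;o_i,1}$ and
$\|\Pi_{-K}\varphi_i\|_{\beta_i;o_i,\delta_i^{-K}}$ are bounded. Each
remaining term is therefore at most
$C_\varphi\inf_{R_K}f^*\le C_\varphi w(R_K)^{-1/p}\|f^*\|_{L^p(w)}$.
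Here $R_K$ is a rectangle whose sides are $B(o_i,1)$ or
$B(o_i,\delta_i^{-K})$, with at least one of the second kind. Since
$w(R_K)\to\infty$, these terms tend to zero.
\end{proof}

\section{Maximal functions and square functions}\label{sec:est}

\subsection{The radial maximal function controls the grand one}

\begin{theorem}\label{thm:rad}
For every distribution $f$ and every choice of approximations to the
identity, $f^*\lesssim\cM_r(M^+f)$ pointwise.
\end{theorem}

\begin{proof}
It suffices to treat $n=1$. Indeed, we may apply that case in the first
variable with $\varphi_2,\dots,\varphi_n$ frozen, then in the second
variable to each $\la f,P^{(1)}_{t_1}(y_1,\cdot)\otimes\cdots\ra$, and
so on. Recentering the ball and rounding its radius, we must show that
\begin{equation}\label{eq:goal}
 |\la f,\varphi\ra|\lesssim M_r(M^+f)(x)\quad\text{if }
 \varphi\in G^\eta,\ \tau\in2^\Z,\ \|\varphi\|_{\beta;x,\tau}\le1.
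\end{equation}
We abbreviate $\|\cdot\|_{\sigma;x,\tau;\rho}$ to
$\|\cdot\|_{\sigma,\rho}$. Fix $\beta'\in(\beta,\eta)$. Let
$\kappa\in2^{-\mathbb N}$ be small, to be chosen below, and take
$\epsilon\in(0,1)$ with $\epsilon^{\eta-\beta'}\le\kappa^{\beta'}$.

For dyadic $\rho\le\tau$ put $t:=\kappa\rho$. Using a maximal
$\epsilon t/2$-separated set $\{z_Q\}$, partition $X$ into Borel sets
$Q$ with $B(z_Q,\epsilon t/4)\subset Q\subset B(z_Q,\epsilon t/2)$.
Choose $y_Q\in Q$ at which $|P_tf|^r$ does not exceed its mean over
$Q$, and define
\[
 L_\rho h:=\sum_Q\Big(\int_Qh\,d\mu\Big)P_t(y_Q,\cdot).
\]
If $h\in G^{\beta'}$, then $h/\Phi^\beta_{x,\tau}$ vanishes at
infinity. By \eqref{eq:super} the series then converges in $G^\beta$,
and so $L_\rho h\in\cG$. We have
\[
 h-L_\rho h=(h-P_t'h)+\sum_Q\int_Qh(z)
 [P_t(z,\cdot)-P_t(y_Q,\cdot)]\,d\mu(z).
\]
Apply Lemma~\ref{lem:approx} to the first term, and \eqref{eq:move} and
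\eqref{eq:super} to the second. For both $\sigma=\beta$ and
$\sigma=\beta'$ we have $\epsilon^{\eta-\sigma}\le\kappa^\sigma$, and
thus
\[
 \|h-L_\rho h\|_{\sigma,\kappa\rho}\le C_0\kappa^\sigma
 \|h\|_{\sigma,\rho},
\]
with $C_0$ independent of $\kappa$, $\epsilon$, $\rho$ and the points
$y_Q$. Now fix $\kappa$ so that $C_0\kappa^{\beta'-\beta}\le1/2$ and
$C_0\kappa^{\epsilon_0}\le1/2$.

Put $\rho_m:=\kappa^m\tau$, $\varphi_0:=\varphi$ and
$\varphi_{m+1}:=\varphi_m-L_{\rho_m}\varphi_m$. Then
$\varphi_m\in\cG\cap G^{\beta'}$ and
$\|\varphi_m\|_{\sigma,\rho_m}\le(C_0\kappa^\sigma)^m
\|\varphi\|_{\sigma,\tau}$. Taking $\sigma=\beta'$ and using
\eqref{eq:scale}, we get
$\|\varphi_m\|_{\beta,\tau}\lesssim2^{-m}\|\varphi\|_{\beta',\tau}\to0$.
Hence $\la f,\varphi\ra=\sum_m\la f,L_{\rho_m}\varphi_m\ra$. Taking
$\sigma=\beta$ and using Lemma~\ref{lem:FJ}, we get
\begin{align*}
 |\la f,L_{\rho_m}\varphi_m\ra|
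 &\lesssim(C_0\kappa^\beta)^m\sum_Q\mu(Q)\Phi^\beta_{x,\tau}(z_Q)
 |P_{\rho_{m+1}}f(y_Q)|\\
 &\lesssim(C_0\kappa^\beta)^m\kappa^{-m\omega(1/r-1)}M_r(M^+f)(x)
 \le2^{-m}M_r(M^+f)(x).
\end{align*}
Summing over $m$ proves \eqref{eq:goal}.
\end{proof}

\subsection{The grand maximal function controls the square function}
The next theorem is the central estimate of the paper. It requires no
Muckenhoupt condition on $g$.

\begin{theorem}[Energy inequality]\label{thm:energy}
For every $\cH$-valued distribution $f$ and every locally integrable
$g\ge0$,
\[
 \sum_{\be\in\bE}|\la f,\theta_\be\ra|^2\,\la g,\phi^-_\be\ra^2
 \lesssim\int_{\tX}(f^*)^2g^2\,d\mu .
\]
\end{theorem}

We use the following one-parameter inequality, and prove it after the
theorem.

\begin{lemma}\label{lem:energy}
Let $n=1$, and let $f$ and $g$ be linear maps from the span of the
splines to $\cH$ and to $\R$, respectively. For every $K\ge1$,
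\begin{align*}
 \sum_{e\in\bE_K}|\la f,\theta_e\ra|^2\la g,\phi_e^-\ra^2
 \le{}&2\sum_{b\in\cX^K}|\la f,\phi_b\ra|^2\la g,m_b^{1/2}\phi_b\ra^2\\
 &+4\sum_{e\in\bE_K}|\la f,\phi_e^+\ra|^2\la g,\theta_e\ra^2 .
\end{align*}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
Both $f$ and $g$ act multilinearly on splines, so
Lemma~\ref{lem:energy} can be applied in each variable in turn. This
gives
\begin{equation}\label{eq:tensor}
 \sum_{\be\in\bE_K}|\la f,\theta_\be\ra|^2\la g,\phi^-_\be\ra^2
 \le4^n\sum_{J\subset\{1,\dots,n\}}\sum_\xi
 |\la f,\zeta'_\xi\ra|^2\la g,\zeta_\xi\ra^2 .
\end{equation}
Here $\xi$ consists of an edge $e_i$ of level in $[-K,K)$ for each
$i\in J$ and a point $b_i\in\cX_i^K$ for each $i\notin J$, and
\[
 \zeta'_\xi:=\bigotimes_{i\in J}\phi^+_{e_i}\otimes
 \bigotimes_{i\notin J}\phi_{b_i},\qquad
 \zeta_\xi:=\bigotimes_{i\in J}\theta_{e_i}\otimes
 \bigotimes_{i\notin J}m_{b_i}^{1/2}\phi_{b_i}.
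\]
Fix $J$. The function $\zeta_\xi$ vanishes outside the rectangle
$R_\xi$ with sides $B_{e_i}$ and $B_{b_i}$, and
$|\la f,\zeta'_\xi\ra|\le C_1\inf_{R_\xi}f^*$ for a fixed $C_1$. If
$|\la f,\zeta'_\xi\ra|>C_1\lambda$, then $R_\xi\subset\{f^*>\lambda\}$,
and $g$ may be replaced by $g\chi_{\{f^*>\lambda\}}$ in
$\la g,\zeta_\xi\ra$. Applying \eqref{eq:bessel} in each variable, we
obtain
\[
 \sum_{\xi:\,|\la f,\zeta'_\xi\ra|>C_1\lambda}\la g,\zeta_\xi\ra^2
 \le\int_{\{f^*>\lambda\}}g^2\,d\mu .
\]
Multiply by $2C_1^2\lambda$ and integrate over $\lambda>0$. This bounds
the inner sum in \eqref{eq:tensor} by $C_1^2\int(f^*)^2g^2\,d\mu$. Now
let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
Put $u_a:=\la f,\phi_a\ra$ and $v_a:=\la g,\phi_a\ra$. Fix $a\in\cX^k$,
and let $\mathbb E$ denote the average over $b\in\cX^{k+1}$ with the
probabilities $m_{ab}/m_a$. Write $\Delta u:=u_b-u_a$ and
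$\Delta v:=v_b-v_a$. By \eqref{eq:mean}, $\mathbb E\Delta u=0$ and
$\mathbb E\Delta v=0$. Since $v_b^2\ge v_a^2+2v_a\Delta v$,
\[
 \mathbb E(|u_b|^2v_b^2)\ge|u_a|^2v_a^2+v_a^2\,\mathbb E|\Delta u|^2
 +2v_a\,\mathbb E\big[(|u_b|^2-|u_a|^2)\Delta v\big].
\]
Moreover $|u_b|^2-|u_a|^2=(\Delta u,u_a+u_b)_\cH$, so that
\[
 \big|2v_a(|u_b|^2-|u_a|^2)\Delta v\big|
 \le\tfrac12v_a^2|\Delta u|^2+2|u_a+u_b|^2(\Delta v)^2 .
\]
It follows that
\[
 v_a^2\,\mathbb E|\Delta u|^2+2|u_a|^2v_a^2\le
 2\,\mathbb E(|u_b|^2v_b^2)+4\,\mathbb E\big(|u_a+u_b|^2(\Delta v)^2\big).
\]
Multiply by $m_a$, sum over $a\in\cX^k$, and use $\sum_am_{ab}=m_b$.
The result is $I_k+2H_k\le2H_{k+1}+4D_k$ in $[0,\infty]$, where
$H_k:=\sum_{a\in\cX^k}m_a|u_a|^2v_a^2$ and
\[
 I_k:=\sum_{e\in E^k}|\la f,\theta_e\ra|^2\la g,\phi^-_e\ra^2,\qquad
 D_k:=\sum_{e\in E^k}|\la f,\phi^+_e\ra|^2\la g,\theta_e\ra^2 .
\]
Induction on $l$ gives
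$\sum_{-K\le k<l}I_k\le2H_l+4\sum_{-K\le k<l}D_k$, with no subtraction
of possibly infinite terms. Take $l=K$.
\end{proof}

\begin{corollary}\label{cor:SN}
Let $w\in A_\infty$, and let $f$ be an $\cH$-valued distribution. For
all $\lambda>0$,
\begin{equation}\label{eq:dist}
 w\{\cS\cA f>\lambda\}\lesssim w\{f^*>\lambda\}
 +\lambda^{-2}\int_{\{f^*\le\lambda\}}(f^*)^2w\,d\mu .
\end{equation}
Moreover $\|\cA f\|_{s^p_w}\lesssim\|f^*\|_{L^p(w)}$ for all
$0<p<\infty$.
\end{corollary}

\begin{proof}
Put $\Omega:=\{f^*>\lambda\}$ and $g:=w^{1/2}\chi_{\Omega^c}$. Call
$\be$ good if $\Omega$ occupies at most half the measure of
$\frac13R_\be$. By \eqref{eq:enl}, the union of the remaining
rectangles $R_\be$ has $w$-measure $\lesssim w(\Omega)$.

Let $\be$ be good and $R:=R_\be$. The set $Y:=\frac13R\setminus\Omega$
has $\mu(Y)\gtrsim\mu(R)$, and $\phi_\be^-\gtrsim1/\mu(R)$ on $Y$. The
set $Z:=\{x\in R:w(x)<\gamma w(R)/\mu(R)\}$ has $w(Z)\le\gamma w(R)$.
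By \eqref{eq:Ainf}, $\mu(Z)\le\mu(Y)/2$ for a small fixed $\gamma>0$.
Integrating over $Y\setminus Z$ shows that
$\la g,\phi^-_\be\ra^2\gtrsim w(R)/\mu(R)$. Hence
Theorem~\ref{thm:energy} gives
\[
 \sum_{\be\text{ good}}|\la f,\theta_\be\ra|^2
 \frac{w(R_\be)}{\mu(R_\be)}\lesssim\int_{\Omega^c}(f^*)^2w\,d\mu,
\]
and \eqref{eq:dist} follows from Chebyshev's inequality. Integration
against $\lambda^{p-1}d\lambda$ proves the norm inequality for $p<2$.

For $p\ge2$ we use Rubio de Francia's iteration \cite{CMP}. Choose
$q>p$ with $w\in A_q$, and let $h\ge0$ have norm one in
$L^{q'}(w^{1-q'})$. Let $\Lambda$ be the norm of $T:=M_1+\dots+M_n$ on
this space, and put $H:=\sum_{k\ge0}(2\Lambda)^{-k}T^kh$. Then $H\ge h$,
$H$ has norm at most $2$, and $M_iH\le2\Lambda H$ for each $i$. In
particular $H\in A_2$, with a bound independent of $h$. Since $p/q<2$,
the case already proved and H\"older's inequality give
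\[
 \int(\cS\cA f)^{p/q}h\,d\mu\lesssim\int(f^*)^{p/q}H\,d\mu
 \le2\|f^*\|_{L^p(w)}^{p/q}.
\]
Take the supremum over $h$.
\end{proof}

\subsection{The square function controls the maximal functions}

\begin{theorem}\label{thm:syn}
Let $r<p<\infty$ and $w\in A_{p/r}$. For every finitely supported
sequence $c$ on $\bE$ we have
$\|(\Sigma c)^*\|_{L^p(w)}\lesssim\|c\|_{s^p_w}$.
\end{theorem}

\begin{proof}
Each $M_{i,r}$ is bounded on $L^p(w)$. By Theorem~\ref{thm:rad} it is
therefore enough to estimate
$\sup_{\mathbf j}|\Pi_{\mathbf j}\Sigma c|$, where
$\Pi_{\mathbf j}:=\Pi_{j_1}\otimes\dots\otimes\Pi_{j_n}$. Fix
$q>\max\{p,1\}$ with $w\in A_q$.

\emph{Step 1: one variable.} Let $n=1$, and let $c$ be finitely
supported and $\cH$-valued. Define the Hilbert space valued functions
\[
 \Gamma c:=\big(c_e\mu(B_e)^{-1/2}\chi_{B_e}\big)_{e\in E},\qquad
 Lc:=(\Sigma c,\Gamma c),
\]
so that $|\Gamma c|=\cS c$. If $h$ is $\cH$-valued and bounded, with
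bounded support, then by Corollary~\ref{cor:SN},
\[
 \Big|\int(\Sigma c,h)_\cH\,d\mu\Big|\le\int\cS c\cdot\cS\cA h\,d\mu
 \lesssim\|\cS c\|_{L^q(w)}\|M|h|\|_{L^{q'}(w^{1-q'})}.
\]
The maximal theorem and duality yield
\begin{equation}\label{eq:L}
 \|Lc\|_{L^q(w)}\lesssim\|\Gamma c\|_{L^q(w)}.
\end{equation}
Write $\Pi_j\Sigma c=U_jc+W_jc$, where $U_jc$ contains the terms
$c_e\Pi_j\theta_e$ with $e$ of level $k\le j$, and $W_jc$ those with
$k>j$. By \eqref{eq:ao} and Lemma~\ref{lem:FJ}, the terms of a given
level $k>j$ contribute
$\lesssim\delta^{(k-j)\epsilon_0}M_r|\Gamma c|$. Since
$|\Pi_j\Sigma c|\lesssim M|\Sigma c|$ and $M_r\le M$, we conclude that
\begin{equation}\label{eq:UW}
 \sup_j|W_jc|\lesssim M_r|\Gamma c|,\qquad
 \sup_j|U_jc|\lesssim M|Lc| .
\end{equation}
If $e$ has level $k\le j$, then $\Pi_j\theta_e$ vanishes outside
$3B_e$, because $\Pi_j(x,y)=0$ for $d(x,y)\ge6\delta^j$.

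\emph{Step 2: iteration.} The maps $U_j$, $W_j$, $\Gamma$ and $L$ are
linear, and those acting in different variables commute. For
$J\subset\{1,\dots,n\}$ put
\[
 T_Jc:=\sup_{(j_i)_{i\notin J}}\Big|\prod_{i\in J}\Gamma^{(i)}
 \prod_{i\notin J}U^{(i)}_{j_i}\,c\Big| .
\]
Expand $\prod_i(U^{(i)}_{j_i}+W^{(i)}_{j_i})$, and use the Hilbert space
valued bounds \eqref{eq:UW} one variable at a time. This gives
\begin{gather}
 \sup_{\mathbf j}|\Pi_{\mathbf j}\Sigma c|\lesssim
 \sum_J\Big(\prod_{i\in J}M_{i,r}\Big)T_Jc,\label{eq:TJ}\\
 T_Jc\lesssim\Big(\prod_{i\notin J}M_i\Big)\Big|\prod_{i\in J}
 \Gamma^{(i)}\prod_{i\notin J}L^{(i)}c\Big|.\notag
\end{gather}
By \eqref{eq:L} and Fubini's theorem, each $L^{(i)}$ may be replaced by
$\Gamma^{(i)}$ inside the $L^q(w)$ norm. Hence
$\|T_Jc\|_{L^q(w)}\lesssim\|\cS c\|_{L^q(w)}$. Furthermore, $T_J$ is
sublinear, and $T_Jc$ vanishes outside $\bigcup_{c_\be\ne0}3R_\be$.

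\emph{Step 3: lowering the exponent.} Let $\Omega:=\{\cS c>\lambda\}$.
Write $c=c'+c''$, where $c'$ retains the indices with
$\mu(R_\be\cap\Omega)\le\mu(R_\be)/2$. For these,
$\chi_{R_\be}\le2\cM\chi_{R_\be\setminus\Omega}$, so \eqref{eq:FS}
gives $\|\cS c'\|_{L^q(w)}\lesssim\|\chi_{\Omega^c}\cS c\|_{L^q(w)}$.
By \eqref{eq:enl}, $T_Jc''$ vanishes outside a set of $w$-measure
$\lesssim w(\Omega)$. Thus
\[
 w\{T_Jc>\lambda\}\lesssim w\{\cS c>\lambda\}
 +\lambda^{-q}\int_{\{\cS c\le\lambda\}}(\cS c)^qw\,d\mu .
\]
As $p<q$, integration gives
$\|T_Jc\|_{L^p(w)}\lesssim\|\cS c\|_{L^p(w)}$. With \eqref{eq:TJ} this
completes the proof.
\end{proof}

\section{Product $H^p$, $\cmo^p$, and duality}\label{sec:Hp}

On each factor let $\{\psi_{\alpha_i}\}_{\alpha_i\in I_i}$ be any
orthonormal basis of $L^2(X_i)$ which is a molecular system, for
instance that of Theorem~\ref{thm:wav}. For
$\alpha\in\bI:=I_1\times\dots\times I_n$ let $\psi_\alpha$ be the
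tensor product, and put
\[
 \cW f:=(\la f,\psi_\alpha\ra)_{\alpha\in\bI},\qquad Sf:=\cS\cW f .
\]

\begin{definition}[Maximal Hardy spaces]
The space $H^p_w$ consists of the distributions $f$ with
$\|f\|_{H^p_w}:=\|f^*\|_{L^p(w)}<\infty$. We omit $w$ when $w=1$.
\end{definition}

Our main result is the following.

\begin{theorem}[Maximal function characterization]\label{thm:main}
Let $n\ge1$ and $0<\beta_i<\eta_i<1$, and put
$p_0:=\max_i\omega_i/(\omega_i+\beta_i)$. Suppose that $p_0<p<\infty$
and that $w\in A_q$ for some $1<q<p/p_0$.
\begin{enumerate}
\item[(a)] For all approximations to the identity and every
distribution $f$,
\[
 \|M^+f\|_{L^p(w)}\sim\|Nf\|_{L^p(w)}\sim\|f^*\|_{L^p(w)} .
\]
\item[(b)] The map $\cW$ is an isomorphism of $H^p_w$ onto
$s^p_w(\bI)$. Its inverse is $c\mapsto\sum_\alpha c_\alpha\psi_\alpha$,
and this series converges unconditionally in $H^p_w$. In particular,
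\eqref{eq:intro} holds for all $f\in H^p_w$.
\item[(c)] The equivalence \eqref{eq:intro} holds for all
$f\in L^2(\tX)$, whether its terms are finite or infinite.
\end{enumerate}
\end{theorem}

To pass between the frame and the wavelets we need an almost diagonal
estimate of the type introduced in \cite{FJ}. Its proof follows that of
the theorem.

\begin{lemma}\label{lem:ad}
Let $\{g_\be\}$ and $\{h_{\be'}\}$ be tensor products of molecular
systems. If $p>r$, $w\in A_{p/r}$ and $c$ is finitely supported, then
\[
 \Big\|\Big(\sum_\be c_\be\la g_\be,h_{\be'}\ra\Big)_{\be'}
 \Big\|_{s^p_w}\lesssim\|c\|_{s^p_w}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $r:=\min\{1,p/q\}$. Then $r>p_0$, so \eqref{eq:r} holds on each
factor. Also $p/r\ge q$, so $p>r$ and $w\in A_{p/r}$. Part (a) follows
from Theorem~\ref{thm:rad} and the bounds $M^+f\le Nf\lesssim f^*$.

For a fixed rectangle $R$, the norm of $f$ as a multilinear form is at
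most a constant times $\inf_Rf^*\le w(R)^{-1/p}\|f\|_{H^p_w}$. So
convergence in $H^p_w$ implies convergence of distributions, and
$H^p_w$ is complete by Fatou's lemma. By Theorem~\ref{thm:syn},
$\Sigma$ extends to a bounded map $s^p_w(\bE)\to H^p_w$, given by an
unconditionally convergent series. Theorem~\ref{thm:rep}, and the
density of boundedly supported test functions, then show that
\begin{equation}\label{eq:SA}
 f=\Sigma\cA f\qquad\text{if }f\in H^p_w\cup L^2(\tX)\text{ and }
 \cA f\in s^p_w(\bE).
\end{equation}

Let $f\in H^p_w$. By Corollary~\ref{cor:SN},
$\|\cA f\|_{s^p_w}\lesssim\|f\|_{H^p_w}$, so \eqref{eq:SA} applies. In
particular the span of the $\theta_\be$ is dense in $H^p_w$. Apply
Lemma~\ref{lem:ad} to finite truncations of $\cA f$ and use Fatou's
lemma. This gives
\[
 \|\cW f\|_{s^p_w}\lesssim\|\cA f\|_{s^p_w}\lesssim\|f\|_{H^p_w}.
\]

Conversely, let $c$ be finitely supported on $\bI$, and put
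$\Psi c:=\sum_\alpha c_\alpha\psi_\alpha\in L^2(\tX)$. By
Lemma~\ref{lem:ad}, $\|\cA\Psi c\|_{s^p_w}\lesssim\|c\|_{s^p_w}$. Then
\eqref{eq:SA} gives $\|\Psi c\|_{H^p_w}\lesssim\|c\|_{s^p_w}$. So
$\Psi$ extends to a bounded map $s^p_w(\bI)\to H^p_w$, again given by
an unconditionally convergent series. By orthonormality, $\cW\Psi$ is
the identity.

Suppose now that $f\in L^2(\tX)$ and $\cW f\in s^p_w(\bI)$. The wavelet
series of $f$ converges to $f$ in $L^2$ and to $\Psi\cW f$ in $H^p_w$.
Hence $f=\Psi\cW f\in H^p_w$. This applies to every $f$ in the span of
the $\theta_\be$, so by density $\Psi\cW$ is the identity on $H^p_w$.
This proves (b). It also shows that an $L^2$ function with
$Sf\in L^p(w)$ belongs to $H^p_w$, which proves (c).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ad}]
We prove the case $n=1$ for $\cH$-valued $c$. The general case follows
by applying it in each variable in turn, with the other variables
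frozen and the other indices absorbed into $\cH$.

Let $F_k$ be the square function of the part of $c$ with
$2^{-k}\le t_e<2^{1-k}$. Suppose that $2^{-j}\le t_{e'}<2^{1-j}$ and
$x\in B_{e'}$, and put $\tau:=2^{-\min\{j,k\}}$. Applying \eqref{eq:ao}
to the molecule with the smaller ball, we get
\[
 |\la g_e,h_{e'}\ra|\lesssim2^{-|k-j|\beta}\mu(B_e)^{1/2}
 \mu(B_{e'})^{1/2}\Phi^\beta_{x,\tau}(x_e).
\]
Since $|c_e|\mu(B_e)^{-1/2}\le F_k$ on $B_e$, Lemma~\ref{lem:FJ} yields
\[
 \mu(B_{e'})^{-1/2}\sum_e|c_e||\la g_e,h_{e'}\ra|
 \lesssim\sum_k2^{-|k-j|\epsilon_0}M_rF_k(x).
\]
By bounded overlap and Young's inequality, the square function of the
new sequence is $\lesssim(\sum_k(M_rF_k)^2)^{1/2}$. Now use
\eqref{eq:FS} with exponents $p/r$ and $2/r$.
\end{proof}

\begin{remark}[Comparison with \cite{HLW}]\label{rem:HLW}
The square function of \cite{HLW} uses dyadic cubes instead of balls.
Each cube lies in a ball of comparable measure, so by \eqref{eq:FS} the
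two square functions have comparable norms. The Hardy space of
\cite{HLW} is identified with $s^p(\bI)$ through its wavelet
coefficients \cite[Theorem 3.11 and Proposition 5.7]{HLW}. Thus part
(b) says that this space is the maximal Hardy space $H^p$, by the map
which preserves wavelet series. Since $\beta_i$ and $\eta_i$ may be
taken arbitrarily close to $1$, every
$p>\max_i\omega_i/(\omega_i+1)$ is covered. In terms of the original
quasi-metrics, this is the range $p>p_*$ of the Introduction.
\end{remark}

\begin{remark}[Sharpness]
The index $p_0$ cannot be lowered in general. Let $X_1=\R^m$ and
$f\neq0$. Choose boundedly supported $\varphi_i\in G_i^{\eta_i}$ with
$\la f,\bigotimes_i\varphi_i\ra\ne0$. Since
$\|\varphi_1\|_{\beta_1;0,\tau}\le C\tau^{m+\beta_1}$ for large $\tau$,
we have $f^*(x)\ge C_f^{-1}|x_1|^{-m-\beta_1}$ when $|x_1|$ is large
and the other variables lie in fixed balls. So $H^p=\{0\}$ for
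$p\le m/(m+\beta_1)$, while $s^p(\bI)\neq\{0\}$.
\end{remark}

We end with the duality. As in \cite{HLW}, we describe $\cmo^p$ by
wavelet coefficients, and identify it with the space of sequences
$v=(v_\alpha)_{\alpha\in\bI}$ for which
\[
 \mathcal C_p(v):=\sup_\Omega\Big(\mu(\Omega)^{1-2/p}
 \sum_{R_\alpha\subset\Omega}v_\alpha^2\Big)^{1/2}<\infty .
\]
Here $\Omega$ ranges over the nonempty open sets of finite measure.
Using dyadic rectangles gives an equivalent norm, as one sees by
replacing $\Omega$ with a superlevel set of the strong maximal function
of $\chi_\Omega$.

\begin{theorem}[Duality]\label{thm:dual}
Let $p_0<p\le1$. Then the dual of the maximal Hardy space $H^p$ is
$\cmo^p$, with equivalent norms, under the pairing
$\sum_\alpha v_\alpha\la f,\psi_\alpha\ra$. In particular, the dual of
$\{f:M^+f\in L^1(\tX)\}$ is $\mathrm{BMO}(\tX)=\cmo^1$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} it suffices to identify the dual of
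$s^p(\bI)$. We recall the standard argument, which goes back to Chang
and Fefferman \cite{CF}. Let $c\in s^p(\bI)$ and
$\Omega_l:=\{\cS c>2^l\}$. Let $\bI_l$ be the set of $\alpha$ with
\[
 \mu(R_\alpha\cap\Omega_l)>\tfrac12\mu(R_\alpha)
 \ge\mu(R_\alpha\cap\Omega_{l+1}).
\]
These sets cover the support of $c$. By \eqref{eq:enl}, the open set
$O_l:=\bigcup_{\alpha\in\bI_l}R_\alpha$ has measure
$\lesssim\mu(\Omega_l)$. Therefore
\[
 \sum_{\alpha\in\bI_l}c_\alpha^2\le2\int_{O_l\setminus\Omega_{l+1}}
 (\cS c)^2\,d\mu\lesssim4^l\mu(\Omega_l).
\]
The Cauchy--Schwarz inequality and $p\le1$ now give
\[
 \sum_\alpha|c_\alpha v_\alpha|\lesssim\mathcal C_p(v)
 \sum_l2^l\mu(\Omega_l)^{1/p}\lesssim\mathcal C_p(v)\|c\|_{s^p}.
\]
Conversely, let $\Lambda$ be a bounded functional on $s^p(\bI)$, and
let $v_\alpha$ be its values on the unit vectors. These determine
$\Lambda$. Let $c$ be the restriction of $v$ to finitely many indices
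with $R_\alpha\subset\Omega$. By H\"older's inequality,
\[
 \|c\|_{\ell^2}^2=\Lambda(c)\le\|\Lambda\|\,\|\cS c\|_p
 \le\|\Lambda\|\,\mu(\Omega)^{1/p-1/2}\|c\|_{\ell^2}.
\]
Hence $\mathcal C_p(v)\le\|\Lambda\|$.
\end{proof}

\end{document}
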